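# Kawamata's algebra for every deformation of a cyclic quotient singularity, and the Lekili–Tevelev conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lekili and Tevelev computed the deformation of the Kalck–Karmazyn algebra attached to the $\mathbb Q$-Gorenstein smoothing of a Wahl singularity. We compute it, by generators, relations and a basis, for every deformation of every cyclic quotient surface singularity. We deduce explicit matrix orders for all non-Gorenstein T-singularities. We also prove their conjecture on deformation spaces, up to the smooth factors that its statement suppresses.

## 1. Introduction

We work over $\mathbb C$. Base rings $(S,\mathfrak m)$ are complete local Noetherian $\mathbb C$-algebras with residue field $\mathbb C$, and deformations are formal.

As in [LT], $W$ is a projective rational surface with a single singular point $P$, a cyclic quotient singularity of order $r$. It has an anticanonical cycle $E=A\cup B$ of two smooth rational curves. These meet at $P$ as the toric boundary and transversally at a smooth point $Q$.

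The *Kawamata bundle* $F$ is the maximal iterated self-extension of $G=\mathcal O_W(-A)$, and $R=\operatorname{End}F$ is the *Kalck–Karmazyn algebra*. On any deformation $\mathcal W/S$, the bundle $F$ deforms uniquely to a bundle $\mathcal F$. The algebra $\mathcal R=\operatorname{End}\mathcal F$ is $S$-free of rank $r$, with special fibre $R$.

### Previous results

- Kalck and Karmazyn [KK] gave a monomial presentation of $R$.
- Kawamata [Ka2] showed that the general fibre of $\mathcal R$ is $\operatorname{Mat}_n^{\times d}$ for a $\mathbb Q$-Gorenstein smoothing of $\frac1{dn^2}(1,dnq-1)$.
- Tevelev and Urzúa [TU] determined the general fibre, a hereditary algebra, on each smoothing component.
- Lekili and Tevelev [LT, Theorem 1.10] computed $\mathcal R$ itself for the $\mathbb Q$-Gorenstein smoothing of a Wahl singularity, the case $d=1$.
- They also constructed an explicit family of algebras over a scheme $\operatorname{Def}^0_{F_E/\mathscr E}$. They conjectured that this scheme is the deformation space of the pair $E\subset W$, and checked this for $r\le32$ [LT, Conjecture 1.9].

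I know of no stronger results on these two problems.

### All deformations

Identify the completion of $(W,A,B)$ at $P$ with that of $X=\operatorname{Spec}\mathbb C[\sigma^\vee\cap M]$ and its toric boundary $D=A\cup B$. Order the Hilbert basis $\mu_0,\dots,\mu_{e+1}$ of $\sigma^\vee$ so that $A$ has ideal $I=(\chi^{\mu_0},\dots,\chi^{\mu_e})$. With the corresponding orientation,
$$\mu_{i-1}+\mu_{i+1}=a_i\mu_i\quad(a_i\ge2),\qquad \det(\mu_i,\mu_{i+1})=1,\qquad\det(\mu_0,\mu_{e+1})=r.$$

A *standard deformation* is a flat deformation $\mathcal X/S$ of $X$ together with lifts $z_i$ of $\chi^{\mu_i}$ satisfying
$$z_{i-1}(z_{i+1}-b_{i+1})=f_i(z_i)\qquad(1\le i\le e).\tag{1}$$
Here $b_i\in\mathfrak m$, and $f_i$ is monic of degree $a_i$ with its other coefficients in $\mathfrak m$. Arndt's versal deformation is standard [St, §§1, 4], as is the usual one when $e=1$. So every deformation of the germ has this form.

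Let $Z_1,\dots,Z_e$ be noncommuting variables that commute with the $z_i$, and put $g_i=1-Z_i/z_i$. Using (1), express all the $z_i$ through $z_p,z_{p+1}$. Expand in power series in the $Z_i$, the $b_i$ and the nonleading coefficients of the $f_i$. Let $\operatorname{CT}_p$ denote the coefficient of $z_p^0z_{p+1}^0$, and define
$$U_{ij}=\operatorname{CT}_{i-1}\big(z_iz_j\,g_jg_{j-1}\cdots g_i\big)\qquad(1\le i<j\le e),$$
$$V_{ij}=\operatorname{CT}_{j}\big(z_{i-1}z_{j+1}\,g_i^{-1}g_{i+1}^{-1}\cdots g_j^{-1}\big)\qquad(1\le i\le j\le e).$$
These are polynomials (§3.1). For example, $V_{ii}=f_i(Z_i)$ and $U_{i,i+1}=(Z_{i+1}-b_{i+1})Z_i$.

Put $m_{ii}=Z_i^{a_i}$ and, for $i<j$,
$$m_{ij}=Z_i^{a_i-1}Z_{i+1}^{a_{i+1}-2}\cdots Z_{j-1}^{a_{j-1}-2}Z_j^{a_j-1}.$$
Call a word $Z_1^{k_1}\cdots Z_e^{k_e}$ *admissible* if it contains no $m_{ij}$ as a consecutive subword.

**Theorem A.** *Let $\mathcal W/S$ be any deformation of $W$, and let $\mathcal X$ be any standard deformation with the same completion at $P$. Then*
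$$\mathcal R\cong S\langle Z_1,\dots,Z_e\rangle/(U_{ij},V_{ij}),$$
*and the admissible words form an $S$-basis.*

The base may be reducible or nonreduced. The curve $E$ need not deform with $W$, whereas the method of [LT] requires this.

For example, when $e=2$ every deformation has the form $z_0(z_2-b)=z_1h_1(z_1)$, $z_1z_3=(z_2-b)h_2(z_2)$. The relations of $\mathcal R$ are then
$$(Z_2-b)Z_1,\qquad Z_1h_1(Z_1),\qquad (Z_2-b)h_2(Z_2),\qquad h_1(Z_1)h_2(Z_2).$$

### Matrix orders

Let $0<q<n$ be coprime and let $d\ge1$. The $\mathbb Q$-Gorenstein deformations of $\frac1{dn^2}(1,dnq-1)$ are
$$\{xy=h(z^n)\}\subset\tfrac1n(1,-1,q),\tag{2}$$
with $h$ monic of degree $d$ and its other coefficients in $\mathfrak m$. We take $A$ to be the $y$-axis; the other choice replaces $q$ by $n-q$. Put $c=h(0)$. Let $0<q'<n$ be the inverse of $q$ modulo $n$, and let $\beta(m)\in[0,n)$ be the residue of $q'm$.

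Call the second coordinate of a vector its *height*. Start with the pair $(-1,n-q')$, $(1,q')$. Repeatedly replace the higher vector by its difference with the lower one, until both have height $1$. List all vectors that occur, together with $(0,n)$ and $(\pm n,0)$, by increasing first coordinate:
$$\nu_i=(\delta_i,\alpha_i)\quad(0\le i\le e+1),\qquad \nu_j=(0,n),\qquad\lambda_i=|\delta_i|.$$

Let $\mathbf E_{m,m'}$, for $0\le m,m'<n$, be the matrix units over $S[\tau]/(h(\tau))$. Put $\tilde{\mathbf E}_{m,m'}=\tau\mathbf E_{m,m'}$ if $\beta(m)\ge\beta(m')$, and $\tilde{\mathbf E}_{m,m'}=\mathbf E_{m,m'}$ otherwise.

**Theorem B.** *Suppose $\mathcal W$ induces (2), $S$ is a domain, and $c\cdot\operatorname{disc}h\ne0$. Then $\mathcal R$ is isomorphic to the $S$-subalgebra of $\operatorname{Mat}_n\big(S[\tau]/(h(\tau))\big)$ generated by $Z_j=\tau\mathbf E_{00}$ and*
$$Z_i=\sum_{\lambda_i\le m<\lambda_{i-1}}\tilde{\mathbf E}_{m,\,m-\lambda_i}\ \ (1\le i<j),\qquad Z_l=c^{\lambda_l}\!\!\sum_{\lambda_l\le m<\lambda_{l+1}}\!\!\tilde{\mathbf E}_{m-\lambda_l,\,m}\ \ (j<l\le e).$$

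This applies to the whole versal $\mathbb Q$-Gorenstein family. For $h(\tau)=\tau-t$ it describes the order of [LT, Theorem 1.10], completed at $t=0$. If moreover $n=2$, the generators are $t\mathbf E_{10}$, $t\mathbf E_{00}$, $-t\mathbf E_{01}$, which recovers [LT, Example 1.1].

### The conjecture

Let $\mathscr E/\mathbb C[[s]]$ be the versal deformation of $E$ that retains the node $Q$. Put $F_E=F|_E$. Consider three functors on Artinian bases.

- $\mathsf P$ classifies an element $s\in\mathfrak m$ with a deformation $\mathscr E_s\hookrightarrow\mathcal W$ of $E\hookrightarrow W$.
- $\mathsf L$ classifies deformations of the complete germ $(D\subset X)$.
- $\mathsf B$ classifies an element $s\in\mathfrak m$ with a deformation $\mathcal V$ of $F_E$ to $\mathscr E_s$ such that $\operatorname{End}\mathcal V\to\operatorname{End}F_E$ is onto.

The last condition says that the differential of a minimal two-term complex computing $\operatorname{RHom}(\mathcal V,\mathcal V)$ vanishes. So the hull of $\mathsf B$ is $\operatorname{Def}^0_{F_E/\mathscr E}$, with the scheme structure of [LT, Corollary 3.5]. The map in the conjecture is $\mathsf P\to\mathsf B$, $\mathcal W\mapsto\mathcal F|_{\mathscr E_s}$.

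**Theorem C.** *The maps $\mathsf P\to\mathsf L$ and $\mathsf P\to\mathsf B$ are smooth. The hull of $\mathsf P$ can be written as $\operatorname{Def}(D\subset X)\times\operatorname{Spf}\mathbb C[[x_0,\dots,x_k]]$ so that, on the slice $x_1=\dots=x_k=0$, the second map induces an isomorphism*
$$\operatorname{Def}(D\subset X)\times\operatorname{Spf}\mathbb C[[x_0]]\ \xrightarrow{\ \sim\ }\ \operatorname{Def}^0_{F_E/\mathscr E}.$$
*In particular, the irreducible components of the three hulls correspond bijectively.*

The parameters $x_1,\dots,x_k$ are locally trivial deformations, whose number depends on the compactification $W$. The parameter $x_0$ moves $\det\mathcal V$ in $\operatorname{Pic}E$. The conjecture has to be read modulo such factors, as it is in the examples of [LT]. Theorem C proves it in this sense for all $r$, including the nonreduced structure.

## 2. Inputs

We use the following results of Kawamata [Ka1] and Karmazyn–Kuznetsov–Shinder [KKS, §§2, 3, 6].

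**(K1)** $F$ is locally free of rank $r$, and $R$ is local of dimension $r$. The bundle $F$ is $R$-flat with $\mathbb C\otimes_RF=G$. Also $\operatorname{Hom}(F,G)=\mathbb C$ and $\operatorname{Ext}^{>0}(F,F)=0$.

**(K2)** There is a semiorthogonal decomposition $D^b(W)=\langle D^b(R),\mathcal B\rangle$, with $D^b(R)$ embedded by $-\otimes_RF$. The category $\mathcal B$ consists of perfect complexes. Pullback identifies it with a semiorthogonal component of $D^b(\widetilde W)$, where $\widetilde W$ is the minimal resolution.

By the fibrewise flatness criterion, $\mathcal F$ is $\mathcal R$-flat. Also $R=\operatorname{End}F_E$ by [LT, Lemma 2.2].

The next fact follows by filtering $\Lambda$ by ideals with one-dimensional quotients.

**(F)** Let $\Lambda$ be a finite-dimensional local algebra, $\mathcal M$ a $\Lambda$-flat sheaf, and $\mathcal M_0=\mathbb C\otimes_\Lambda\mathcal M$. Sections lifting a basis of $H^0(\mathcal M_0)$ form a $\Lambda$-basis of $H^0(\mathcal M)$. Such lifts exist if $H^1(\mathcal M_0)=0$.

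## 3. Proof of Theorem A

### 3.1. The algebra defined by the relations

Let $\Pi$ be the polynomial ring on the $b_i$ and the nonleading coefficients of the $f_i$, regarded as indeterminates. Give $z_i,Z_i,b_i$ degree $\mu_i$, and grade the coefficients so that $f_i(z_i)$ is homogeneous. All variables of $\Pi\langle Z\rangle$ have nonzero degree in the pointed cone $\sigma^\vee$. The series $U_{ij}$ and $V_{ij}$ are homogeneous of degrees $\mu_i+\mu_j$ and $\mu_{i-1}+\mu_{j+1}=\deg m_{ij}$. Hence they are polynomials.

**Lemma 1.**

(a) *Fix $i$, and put $\rho_p=\det(\mu_{i-1},\mu_p)$ and $|w|=\det(\mu_{i-1},\deg w)$. Then $w\mapsto|w|$ is a bijection from the admissible words in $Z_i,\dots,Z_j$ to the integers in $[0,\rho_{j+1})$. In particular there are $r$ admissible words in all.*

(b) *Set the variables of $\Pi$ to zero. For indices $i,j$ in any given interval, the $U_{ij}$ generate the same ideal as the $Z_jZ_i$ with $i<j$. The $V_{ij}$ generate the same ideal as the $m_{ij}$.*

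*Proof.* (a) We induct on $j$, proving also the following claim: for admissible $w$ in $Z_i,\dots,Z_{j-1}$, the word $wZ_j^k$ is admissible if and only if $|w|+k\rho_j<\rho_{j+1}$. The bijection follows from the claim by division with remainder.

The case $j=i$ is clear. For $j>i$ we have $\rho_{j+1}=a_j\rho_j-\rho_{j-1}$ and $\rho_{j-1}<\rho_j$. Both conditions hold for $k\le a_j-2$, and both fail for $k\ge a_j$. Finally, $wZ_j^{a_j-1}$ ends in $m_{pj}$ exactly when $wZ_{j-1}$ ends in $m_{p,j-1}$. By induction it is therefore admissible exactly when $|w|+\rho_{j-1}<\rho_j$, as required.

(b) We induct on $j-i$. The polynomial $U_{ij}$ is the signed sum of the strictly decreasing words in $Z_j,\dots,Z_i$ of degree $\mu_i+\mu_j$. These have length at least two, since the $\mu_p$ are indecomposable. Each one other than $Z_jZ_i$ contains some $Z_{j'}Z_{i'}$ with $0<j'-i'<j-i$.

The polynomial $V_{ij}$ is the sum of the weakly increasing words in $Z_i,\dots,Z_j$ of degree $\deg m_{ij}$. These have $|w|=\rho_{j+1}$, so none is admissible. Each one other than $m_{ij}$ therefore contains some $m_{i'j'}$ with $j'-i'<j-i$. ∎

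By graded Nakayama, the $r$ admissible words span $\Pi\langle Z\rangle/(U,V)$ over $\Pi$. Hence they span $S\langle Z\rangle/(U,V)$ over $S$. Since $\mathcal R$ is free of rank $r$, **it suffices to find generators $Z_i$ of $\mathcal R$ satisfying the relations.** Until the end of §3.4 we take $S$ Artinian.

### 3.2. An auxiliary compactification

Put $u_i=\det(-,\mu_i)\in M^\vee$. Then $\sigma=\langle u_{e+1},-u_0\rangle$, and $u_{e+1}$ is the ray of $A$. Let $Y\supset X$ be the complete toric surface with maximal cones $\pm\sigma$ and $\pm\langle u_i,u_{i+1}\rangle$ for $0\le i\le e$.

By flatness, the restriction of $\mathcal X$ to the torus has coordinate ring $S[z_i^{\pm1},z_{i+1}^{\pm1}]$ for every $i$. Inside this ring put
$$C_i=S[z_i,z_{i+1}^{-1}],\qquad C_i'=S[z_i^{-1},z_{i+1}].$$

**Lemma 2.** *The deformation $\mathcal X$ extends to a flat deformation $\mathcal Y$ of $Y$, with charts $C_i$ on $\langle u_i,u_{i+1}\rangle$ and $C_i'$ on $-\langle u_i,u_{i+1}\rangle$. Each $z_p$ defines a morphism $\mathcal Y\to\mathbb P^1_S$.*

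*Proof.* For nilpotent $b$ we have $S[(z-b)^{-1}]=S[z^{-1}]$, and $f_i(z)/z^{a_i}$ is a unit of $S[z^{-1}]$. So (1) gives
$$C_i[z_i^{-1}]=C_{i-1}[z_i],\qquad C_i'[z_i]=C_{i-1}'[z_i^{-1}].$$
Flatness gives $C_e[z_{e+1}]=\mathcal O(\mathcal X)[z_{e+1}^{-1}]$ and $C_0'[z_0]=\mathcal O(\mathcal X)[z_0^{-1}]$. This glues all charts except that of $-\sigma$.

For $p>i$, both $z_p^{-1}$ and $z_{p-1}/z_p$ lie in $C_i$. This follows by induction on $p$ from
$$\frac{z_p}{z_{p+1}-b_{p+1}}=\frac{z_{p-1}}{z_p}\cdot z_p^{2-a_p}\cdot\frac{z_p^{a_p}}{f_p(z_p)}.$$

For $p\le i$, we claim that $z_p\in C_i$. Let $O\subset Y$ be the union of the charts $\langle u_k,u_{k+1}\rangle$ with $p\le k\le e$. Let $O'\subset O$ be the union of the charts of the two rays $u_p$ and $u_{e+1}$. Since $O$ resolves an affine toric surface, $H^1(\mathcal O_O)=0$ and $H^0(\mathcal O_O)=H^0(\mathcal O_{O'})$. By (F), the deformations of $O$ and $O'$ have the same functions. The function $z_p$ is regular on the deformation of $O'$, because it lies in both $C_p$ and $\mathcal O(\mathcal X)$. This proves the claim.

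Reversing the indices and exchanging $z_i$ with $z_i-b_i$ (where $b_0=b_1=0$) preserves the form of (1). Hence $C_i'$ contains $z_p^{-1}$ for $p\le i$ and $z_p$ for $p>i$.

In particular, $C_0[z_0^{-1}]\cap C_e'[z_{e+1}^{-1}]$ contains every $z_p^{-1}$. By (F), it is a flat deformation of $\mathbb C[-\sigma^\vee\cap M]$, and it supplies the last chart. Every chart now contains $z_p$ or $z_p^{-1}$. ∎

Let $\mathcal L_p=z_p^*\mathcal O(\infty)$, with special fibre $L_p$. It has sections $1$ and $z_p$, and it equals $\mathcal O_{\mathcal Y}$ wherever $\chi^{\mu_p}$ is regular.

For $1\le i\le e$, the equations $z_{i-1}=0$ in $C_{i-1}$ and $z_{i+1}^{-1}=0$ in $C_i$ define a flat Cartier divisor $\mathcal D_i$. It lifts the toric divisor $D_i$ of the ray $u_i$.

### 3.3. Transporting $\mathcal F$ to $\mathcal Y$

Put $G_Y=\mathcal O_Y(-A)$. This sheaf is invertible away from $P$, and $\mathcal Hom(G_Y,G_Y)=\mathcal O_Y$. Since $H^{>0}(\mathcal O_Y)=0$, the local-to-global spectral sequence gives
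$$\operatorname{Ext}^k_Y(G_Y,G_Y)\cong\operatorname{Ext}^k(\hat I,\hat I)\qquad(k=1,2),\tag{3}$$
where the hat denotes completion at $P$. The same holds for $G$ on $W$.

Factor $\mathcal R\to\mathbb C$ into surjections with one-dimensional kernels. At each step, flat liftings of a deformation of $G_Y$ are obstructed in $\operatorname{Ext}^2$ and form a torsor under $\operatorname{Ext}^1$. The same is true for $\hat I$, compatibly with completion. By (3) and induction, there is an $\mathcal R$-flat coherent $\mathcal R\otimes_S\mathcal O_{\mathcal Y}$-module $\mathcal G$ with
$$\mathbb C\otimes_{\mathcal R}\mathcal G=G_Y,\qquad\hat{\mathcal G}\cong\hat{\mathcal F}.$$
Away from $P$, any lift of a local generator of $G_Y$ freely generates $\mathcal G$ over $\mathcal R\otimes_S\mathcal O_{\mathcal Y}$.

Let $L$ be $L_p$ with $0\le p\le e$, or $L_{i-1}\otimes L_i$ with $1\le i\le e$. Then $L$ is globally generated, and its section $1$ trivializes it on $A$. Toric vanishing gives $H^1(G_Y\otimes L)=0$. The space $H^0(G_Y\otimes L)$ has a basis indexed by the nonzero lattice points of $[0,\mu_p]$ or of $[0,\mu_{i-1}]+[0,\mu_i]$, respectively. By (F):

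- $H^0(\mathcal G\otimes\mathcal L_p)$ is $\mathcal R$-free on one lift $\psi_p$ of $\chi^{\mu_p}$;
- $H^0(\mathcal G\otimes\mathcal L_{i-1}\otimes\mathcal L_i)$ is $\mathcal R$-free on $\psi_{i-1}$, $\psi_i$ and $z_{i-1}\psi_i$.

Moreover,
$$\psi_p|_{\mathcal D_i}=0\qquad\text{for }p<i\le e.\tag{4}$$
Indeed, on the connected chain $D_{p+1}+\dots+D_e$, the line bundle $G_Y\otimes L_p$ has degree $-1$ on $D_e$ and degree $0$ on the other components. It has no nonzero sections there, so by (F) neither does its deformation.

Now write
$$z_i\psi_{i-1}=\gamma z_{i-1}\psi_i+Z_i\psi_{i-1}+Z'\psi_i,$$
with $\gamma-1$, $Z_i$ and $Z'$ in the maximal ideal of $\mathcal R$. Restrict to $\mathcal D_i$ in the chart of the ray $u_i$. There $z_{i-1}$ and $\psi_{i-1}$ vanish, while $\psi_i$ is a free generator. Hence $Z'=0$. Replacing $\psi_i$ by $\gamma\psi_i$ successively for $i=1,\dots,e$, we obtain
$$z_{i-1}\psi_i=(z_i-Z_i)\psi_{i-1}\qquad(1\le i\le e).\tag{5}$$

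### 3.4. The $Z_i$ satisfy the relations and generate

On the torus, (5) gives $\psi_j=\Psi\psi_{i-1}$ for $i\le j$, where $\Psi=(z_j/z_{i-1})\,g_j\cdots g_i$.

On the chart of the ray $-u_{i-1}$, the section $\psi_{i-1}$ generates $\mathcal G$ and $\psi_j$ is regular. Thus $\Psi\in\mathcal R[z_{i-1}^{\pm1},z_i]$, and
$$U_{ij}=\operatorname{CT}_{i-1}(z_{i-1}z_i\Psi)=0.$$

On the chart of the ray $u_{j+1}$, the section $\psi_{i-1}$ is a multiple of $\psi_j$. For $j=e$, this is because $\psi_e$ generates $\mathcal G$ there. For $j<e$, both sections lie in $\mathcal G(-\mathcal D_{j+1})$ by (4), and $\psi_j$ generates this sheaf. Thus $\Psi^{-1}\in\mathcal R[z_j,z_{j+1}^{\pm1}]$, and
$$V_{ij}=\operatorname{CT}_j(z_jz_{j+1}\Psi^{-1})=0.$$

Suppose the $Z_i$ do not generate $\mathcal R$ over $S$. Then some surjection $\mathcal R\to\mathbb C[\epsilon]$ onto the dual numbers kills $\mathfrak m$ and all the $Z_i$. The module $\mathbb C[\epsilon]\otimes_{\mathcal R}\mathcal G|_X$ is a torsion-free self-extension of $I$. By (5), the assignment $\chi^{\mu_i}\mapsto\psi_i$ splits it. By (3) on $W$, we get $\mathbb C[\epsilon]\otimes_RF\cong G^{\oplus2}$. This is a quotient of $F$, contradicting $\operatorname{Hom}(F,G)=\mathbb C$.

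For complete $S$, choose $\mathcal G$ and $\psi_0$ compatibly over the rings $S/\mathfrak m^k$. They determine the $Z_i$, so we can pass to the limit. Theorem A follows. ∎

## 4. Proof of Theorem B

Consecutive vectors $\nu_i$ form equally oriented bases of the lattice $\{(\delta,\alpha):\delta\equiv q\alpha\bmod n\}$. The numbers $\lambda_i$ strictly increase as $i$ moves away from $j$. So $\nu_{i-1}+\nu_{i+1}=a_i\nu_i$ with $a_i\ge2$ for $i\ne j$. Thus the $\nu_i$ are the Hilbert bases of the two upper quadrants. (This is Riemenschneider's duality of continued fractions.)

Put $z_i=x^{\lambda_i}z^{\alpha_i}$ for $i\le j$, and $z_l=y^{\lambda_l}z^{\alpha_l}$ for $l\ge j$. These make (2) a standard deformation, with
$$b_i=0,\qquad f_i(w)=w^{a_i}\ \ (i\ne j),\qquad f_j(w)=w\,h(w).$$

For $i<j<l$, call $(i,l)$ *linked* if the pair $(\nu_i,\nu_l)$ occurs in the algorithm. For $1\le i<j<l\le e$, this holds exactly when $\nu_i+\nu_l$ is some $\nu_p$. One direction is immediate. Conversely, if $p=j$, comparing heights forces $(i,l)=(j-1,j+1)$. If $p>j$, then $\nu_i=\sum_{k=p}^{l-1}(\nu_k-\nu_{k+1})$ is a sum of nonzero lattice vectors of the left quadrant. Indecomposability forces $l=p+1$, so $\nu_l$ was produced by subtracting $\nu_i$. The case $p<j$ is symmetric.

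**Step 1: relations in $\mathcal R$.** We claim that $m_{il}=0$ for $l<j$, and that for all $i<l$,
$$Z_lZ_i=\begin{cases}c^{\min(\lambda_i,\lambda_l)}Z_p&\text{if $(i,l)$ is linked and }\nu_p=\nu_i+\nu_l,\\0&\text{otherwise.}\end{cases}\tag{6}$$

The $U_{il}$ with $l\le j$ or $i\ge j$ are undeformed, and so are the $V_{il}$ with $l<j$. Lemma 1(b) handles these cases. For $i<j<l$ it follows that
$$g_l\cdots g_i=1-\sum_{p=i}^l\frac{Z_p}{z_p}+\sum_{i\le t<j<u\le l}\frac{Z_uZ_t}{z_tz_u}.$$

Multiply by $z_iz_l$ and substitute $y=h(z^n)/x$. Then $\operatorname{CT}_{i-1}$ is the constant term in $x,z$. Each coefficient has the form $x^{-\delta}z^\alpha h(z^n)^k$, where $(\delta,\alpha)$ is the corresponding signed sum of the $\nu$'s. Here $k\ge0$ and $\alpha>-n$, because $\alpha_p\le n$ and $\alpha_t+\alpha_u\le n$.

If $\delta=0$, then $n\mid\alpha$, so $\alpha\ge0$. Hence the constant term is $c^k$ when $(\delta,\alpha)=0$, and zero otherwise. By heights, only $(t,u)=(i,l)$ contributes to the last sum. Only $\nu_p=\nu_i+\nu_l$ contributes to the first sum, with $k=\min(\lambda_i,\lambda_l)$. So $U_{il}=0$ is (6).

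**Step 2: the matrices satisfy these relations.** Let $N_i$ be the matrices of the theorem with $\tau$ and $c$ replaced by $1$. The matrix $N_i$ is supported on the diagonal $m'-m=\delta_i$.

For $i<l\le j$, the nonzero rows of $N_i$ have index at least $\lambda_i\ge\lambda_{l-1}$, while the nonzero columns of $N_l$ have smaller index. So $N_lN_i=0$. The case $j\le i<l$ is symmetric.

For $l<j$, the word $m_{il}(N)$ raises indices by $\lambda_{i-1}+\lambda_{l+1}$. Its leftmost factor $N_i$ has nonzero rows only in indices below $\lambda_{i-1}$. So $m_{il}(N)=0$.

For $i<j<l$ we have
$$N_lN_i=\sum_{m\in J_{il}}\mathbf E_{m-\lambda_l,\,m-\lambda_i},\qquad J_{il}=[\lambda_i,\lambda_{i-1})\cap[\lambda_l,\lambda_{l+1}).$$
The $J_{il}$ are disjoint subsets of $[1,n)$. For a linked pair, $J_{il}$ contains $[\max(\lambda_i,\lambda_l),\lambda_i+\lambda_l)$. By the algorithm, these intervals already partition $[1,n)$. So $J_{il}$ equals this interval for linked pairs and is empty otherwise.

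For the first linked pair the product is $\mathbf E_{00}=N_j$. For a linked pair with $\lambda_l>\lambda_i$, we have $p=l-1$, and $m-\lambda_i$ runs through $[\lambda_p,\lambda_{p+1})$. So the product is $N_p$. The case $\lambda_l<\lambda_i$ is symmetric.

The $N_i$ generate $\operatorname{Mat}_n$. Indeed, every positive index is lowered by some $N_l$ with $l>j$, so $\mathbf E_{0m}$ is $N_j$ times a word. The same argument gives $\mathbf E_{m0}$.

Let $K$ be an algebraic closure of $\operatorname{Frac}S$. Choose a root $\tau\in K$ of $h$ and $\theta\in K$ with $\theta^n=\tau$. Put $\Delta=\operatorname{diag}(\theta^{\beta(m)})$. If $m'-m=\delta_i$, then $\alpha_i+\beta(m)-\beta(m')$ equals $n$ when $\beta(m)\ge\beta(m')$, and $0$ otherwise. So the matrices of the theorem specialize to
$$c^{\max(\delta_i,0)}\,\theta^{\alpha_i}\,\Delta N_i\Delta^{-1}.$$
They therefore satisfy the relations of Step 1 and act irreducibly on $K^n$.

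**Step 3: identification.** Let $\Lambda$ be the $K$-algebra defined by the relations of Step 1. It surjects onto $\mathcal R_K=\mathcal R\otimes_SK$. By (6), it is spanned by weakly increasing words.

The generator of $\Lambda/\Lambda(Z_j-\tau)$ is killed by $Z_l$ for $l>j$, since $Z_lZ_j=0$ and $\tau\ne0$. So this module is spanned by the admissible words in $Z_1,\dots,Z_{j-1}$. By Lemma 1 there are $\det(\mu_0,\mu_j)=n$ of them. The module surjects onto the simple module $K^n$ of Step 2, so the two are isomorphic.

By Theorem A, the minimal polynomial of $Z_j\in\mathcal R_K$ is $f_j$. So left multiplication by $Z_j$ has an eigenvector with eigenvalue $\tau$. This gives an embedding of $\Lambda$-modules $K^n\hookrightarrow\mathcal R_K$. Hence the action on $K^n$ factors through $\mathcal R_K$.

The $d$ roots of $h$ give nonisomorphic simple modules. Therefore
$$\mathcal R_K\to\operatorname{Mat}_n(K)^{\times d}=\operatorname{Mat}_n\big(K[\tau]/(h)\big)$$
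is onto. Both sides have dimension $dn^2$, so it is an isomorphism. Its restriction to $\mathcal R\subset\mathcal R_K$ is the required embedding. ∎

## 5. Proof of Theorem C

Write $\omega=\omega_W\cong\mathcal O_W(-E)$, $\Omega=\Omega^1_W$ and $\Theta=\mathcal Hom(\Omega,\omega)$. Reflexive one-forms on a quotient singularity extend to its resolution, and $\widetilde W$ is rational. So Serre duality gives
$$H^2(W,\Theta)=H^0(W,\Omega^{**})^*=0.\tag{7}$$

Once the deformation of $E$ is fixed, the tangent and obstruction spaces for $E\subset W$ are $\operatorname{Ext}^k(\mathbb L_W,\omega)$ for $k=1,2$. Here $\mathbb L_W$ is the cotangent complex. The same description holds for the germ. By (7), localization is surjective for $k=1$ and injective for $k=2$. Since $\mathscr E$ is versal at the node $P$, the map $\mathsf P\to\mathsf L$ is smooth.

The main point is that $\mathsf B$ detects all obstructions.

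### 5.1. Torsion forms are traces

**Lemma 3.** *Trivialize $F$ near $P$. Every torsion element of $\Omega_P$ has the form $\sum\operatorname{tr}(v_k\,dw_k)$ with $v_k,w_k\in R$ and $\sum[v_k,w_k]=0$.*

*Proof.* We use three standard facts about Hochschild homology.

1. It is additive for semiorthogonal decompositions [Ke2].
2. $HH_*(\operatorname{Perf}W)$ is the hypercohomology of the sheafified Hochschild complex, compatibly with restriction to open sets [Ke1].
3. In characteristic zero this complex has a direct summand $\mathbb L_W[1]$, the weight-one part of the Hodge decomposition (see [We]).

The homology of $\mathbb L_W[1]$ is $\Omega$ in degree one and is supported at $P$ in higher degrees. So $HH_1(\operatorname{Perf}W)\to H^0(W,\Omega)$ is onto. Torsion elements of $\Omega_P$ are global sections, since they are supported at $P$.

By (K2), the $D^b(R)$-component of a perfect complex is perfect on $W$. It therefore has bounded Ext groups into $G$, the image of the simple $R$-module, and so it is perfect over $R$. Thus $\operatorname{Perf}W=\langle\operatorname{Perf}R,\mathcal B\rangle$. The group $HH_1(\mathcal B)$ is a summand of
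$$HH_1(\widetilde W)=H^0(\Omega^1_{\widetilde W})\oplus H^1(\Omega^2_{\widetilde W})=0.$$
So every torsion form comes from $HH_1(R)$.

Let $O$ be an affine neighbourhood of $P$ on which $F$ is trivialized. The map $HH_1(R)\to\Omega(O)$ is induced by $R\to\operatorname{Mat}_r(\mathcal O(O))$ and the Morita trace. It sends a cycle $\sum v_k\otimes w_k$ to $\sum\operatorname{tr}(v_k\,dw_k)$. ∎

### 5.2. Obstructions

**Proposition 4.** *Let $S'\to S$ be a surjection of Artinian bases with one-dimensional kernel $\mathbb C\epsilon$. Suppose the image $(s,\mathcal V)$ of $(s,\mathcal W)\in\mathsf P(S)$ lifts to $(s',\mathcal V')\in\mathsf B(S')$. Then $(s,\mathcal W)$ lifts to some $(s',\mathcal W')\in\mathsf P(S')$.*

*Proof.* Form the sheaf of $S'$-algebras
$$\mathcal A=\mathcal O_{\mathcal W}\times_{\mathcal O_{\mathscr E_s}}\mathcal O_{\mathscr E_{s'}}$$
and the locally free $\mathcal A$-module $\mathcal F^+=\mathcal F\times_{\mathcal V}\mathcal V'$. We have $\mathcal A\otimes_{S'}\mathbb C=\mathcal O_W$. The maps $\mathcal R\to R$ and $\operatorname{End}\mathcal V'\to\operatorname{End}\mathcal V$ are onto. Therefore **every element of $R$ lifts to a global endomorphism of $\mathcal F^+$.**

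Let $\iota:W^\circ=W\setminus\{P\}\to W$. Since $W^\circ$ is an irreducible noncomplete surface, coherent sheaves on it have no $H^2$. Since it is also smooth, the lifting problem has a solution $\mathcal O'$ on $W^\circ$. This fits into
$$0\to\omega\xrightarrow{\ \epsilon\ }\mathcal O'\to\mathcal A\to0,$$
and it can be twisted by any class in $H^1(W^\circ,\Theta)$. By the same vanishing, $\mathcal F^+|_{W^\circ}$ lifts to a locally free $\mathcal O'$-module $\mathcal F'$. On $W^\circ$ we get
$$0\to\mathcal End(F)\otimes\omega\to\mathcal End(\mathcal F')\to\mathcal End(\mathcal F^+)\to0.$$

Put $H=H^2_P(\omega)=(R^1\iota_*\omega)_P$. By duality, $H$ is the injective hull of the residue field, and $\operatorname{res}:H\to H^2(W,\omega)=\mathbb C$ is nonzero on its socle.

The connecting maps for $\iota_*$ in the two sequences are $S'$-linear derivations. They descend to derivations
$$\partial:\mathcal O_{W,P}\to H,\qquad\partial_F:\operatorname{Mat}_r(\mathcal O_{W,P})\to\operatorname{Mat}_r(H),$$
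which agree on scalars. Derivations of a matrix algebra that are linear over its centre are inner. So $\partial_F=\partial+[\gamma,-]$ for some $\gamma\in\operatorname{Mat}_r(H)$, where $\partial$ acts entrywise.

Let $v,w\in R$. Since $w$ lifts globally to $\mathcal F^+$, the class $\partial_Fw$ comes from $H^1(W^\circ,\mathcal End(F)\otimes\omega)$. Thus $\operatorname{tr}(v\,\partial_Fw)$ comes from $H^1(W^\circ,\omega)$, and so it has residue zero. If $\sum[v_k,w_k]=0$, the terms involving $\gamma$ cancel, and
$$\operatorname{res}\sum\operatorname{tr}(v_k\,\partial w_k)=0.$$

Regard $\partial$ as a linear map $\Omega_P\to H$. By Lemma 3, the image of the torsion submodule is a submodule of $H$ killed by $\operatorname{res}$. Every nonzero submodule contains the socle, so this image is zero.

Since $H$ is injective, $\partial$ now extends to $\Omega_P^{**}$. Local duality gives $\operatorname{Hom}(\Omega_P^{**},H)=H^2_P(\Theta)$. By (7), the map $H^1(W^\circ,\Theta)\to H^2_P(\Theta)$ is onto. Twisting $\mathcal O'$ by a class changes $\partial$ by the image of that class, up to sign. We may therefore assume $\partial=0$.

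Then $\mathcal O_{\mathcal W'}:=\iota_*\mathcal O'\times_{\iota_*\iota^*\mathcal A}\mathcal A$ surjects onto $\mathcal A$, with square-zero kernel $\iota_*\omega=\omega$. So it defines an $S'$-scheme containing $\mathscr E_{s'}$. The kernel of $\mathcal O_{\mathcal W'}\to\mathcal O_{\mathcal W}$ is an extension of $\mathcal O_E$ by $\omega$. Multiplication by $\epsilon$ maps $\mathcal O_W$ isomorphically onto this kernel, by the five lemma. Hence $\mathcal W'$ is a flat lift of $\mathcal W$. ∎

### 5.3. Tangent spaces

Let $T=\operatorname{Ext}^1(\Omega,\omega)$ and $T_{\mathsf B}$ be the spaces of tangent vectors with $s=0$ in $\mathsf P$ and $\mathsf B$. Put $T_{\rm loc}=\operatorname{Ext}^1(\Omega_X,\omega_X)$. Let $T_0$ be the kernel of the surjection $T\to T_{\rm loc}$. Vector fields on the node $D$ extend to $X$, so $T_0$ is also the kernel of the tangent map of $\mathsf P\to\mathsf L$.

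**Proposition 5.** *The map $T\to T_{\mathsf B}$ is onto, and its kernel is a hyperplane in $T_0$.*

*Proof.* Put $\ell=\sum(a_i-1)$.

*Upper bounds.* The space $T_{\mathsf B}$ consists of the classes in $\operatorname{Ext}^1(F_E,F_E)=R^*$ that commute with $R$. So $T_{\mathsf B}=(R/[R,R])^*$. An admissible word involving two different letters has a cyclic rotation that is zero in $R$. Hence $R/[R,R]$ is spanned by $1$ and the $Z_i^k$ with $1\le k<a_i$. This gives $\dim T_{\mathsf B}\le\ell+1$.

By local duality, $T_{\rm loc}$ is dual to $\operatorname{coker}(\Omega_X\to\Omega_X^{**})$. The weight $m$ part of $\Omega_X^{**}$ is the span of the smallest face of $\sigma^\vee$ containing $m$. The image of $\Omega_X$ in it is spanned by the $\mu_i$ with $m-\mu_i\in\sigma^\vee$. So only the weights $k\mu_i$ with $1\le i\le e$ and $1\le k<a_i$ can contribute, each at most once. This gives $\dim T_{\rm loc}\le\ell$.

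*Local classes.* Fix $1\le j\le e$ and $1\le k<a_j$. Consider the derivation $\vartheta\chi^m=\det(\mu_j,m)\chi^{m-k\mu_j}$ of the torus. Glue the trivial first-order deformations of the two toric charts of $X\setminus\{P\}$ by $1+\epsilon\vartheta$.

The function $\vartheta\chi^{\mu_i}$ vanishes along $B$ for $i>j$, and along $A$ for $i<j$. Hence, written in the chart of $B$, the functions
$$z_i=\chi^{\mu_i}\ \ (i\le j),\qquad z_i=(1+\epsilon\vartheta)\chi^{\mu_i}\ \ (i\ge j)$$
are regular on both charts and have undeformed restrictions to the boundary. By (F), they generate a standard deformation containing the constant deformation of $D$. The only change in (1) is $f_j(z)=z^{a_j}+\epsilon z^{a_j-k}$.

Taking linear combinations gives a linear map $\kappa:\mathbb C^\ell\to T_{\rm loc}$. It sends a tuple $(\dot f_i)$, with $\dot f_i(0)=0$ and $\deg\dot f_i<a_i$, to the deformation with $f_i=z^{a_i}+\epsilon\dot f_i$.

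*Claim: if $\xi\in T$ localizes to $\kappa(\dot f)$ and maps to zero in $T_{\mathsf B}$, then $\dot f=0$.*

In this situation $\mathcal V=F_E[\epsilon]$ and $\mathcal R=\operatorname{End}\mathcal V=R[\epsilon]$. Write the generators from Theorem A as $Z_i=\bar Z_i+\epsilon Y_i$. Restrict (5) to the constant section through $P$, where all the $z_p$ vanish. We get $Z_i\psi_{i-1}=0$ in $(F|_P)[\epsilon]$.

Now apply $\mathbb C\otimes_R-$. Since $\chi^{\mu_{i-1}}$ is nonzero in $G|_P$, we find that $Y_i$ lies in the maximal ideal of $R$. Next apply the homomorphism $R\to\mathbb C[Z]/(Z^{a_i})$ sending $\bar Z_i$ to $Z$ and the other generators to zero. The relation $f_i(Z_i)=0$ becomes $\epsilon\dot f_i(Z)=0$. This proves the claim.

Taking $\xi=0$ shows that $\kappa$ is injective, hence bijective. The claim then shows that $\ker(T\to T_{\mathsf B})\subset T_0$, and $T_0$ has codimension $\ell$ in $T$.

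This inclusion is strict. Composing $E\hookrightarrow W$ with an infinitesimal rotation of $B$ gives an element of $T_0$. It changes $\det\mathcal V$ by $\deg(F|_B)$ times a generator of $H^1(\mathcal O_E)$, and $\deg(F|_B)=-r\,A\cdot B\ne0$.

So $T\to T_{\mathsf B}$ has rank at least $\ell+1$. Both assertions now follow from $\dim T_{\mathsf B}\le\ell+1$. ∎

### 5.4. Conclusion

In Proposition 4, the bundle induced by $\mathcal W'$ and the given bundle $\mathcal V'$ are two lifts in $\mathsf B$ with the same $s'$. They differ by an element of $T_{\mathsf B}$. By Proposition 5, we can modify $\mathcal W'$ so that they agree. Hence $\mathsf P\to\mathsf B$ is smooth.

Let $H_{\mathsf P}$, $H_{\mathsf L}$, $H_{\mathsf B}$ be the rings of the three hulls. Smoothness of $\mathsf P\to\mathsf L$ gives $H_{\mathsf P}=H_{\mathsf L}[[x_0,\dots,x_k]]$, with relative tangent space $T_0$. By Proposition 5, we may choose the $x_i$ so that $\partial/\partial x_1,\dots,\partial/\partial x_k$ span the relative tangent space over $H_{\mathsf B}$. Smoothness of $\mathsf P\to\mathsf B$ then gives $H_{\mathsf P}=H_{\mathsf B}[[x_1,\dots,x_k]]$. Setting $x_1=\dots=x_k=0$ yields $H_{\mathsf B}\cong H_{\mathsf L}[[x_0]]$. ∎
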